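\documentclass[aps,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Exact Hermitian counterpart of the $\mathcal{PT}$-symmetric
tight-binding chain and the range of its hoppings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, beyond perturbation theory, the Hermitian Hamiltonian that the
$\mathcal{CPT}$ metric assigns to an $N$-site tight-binding chain with unit
hopping and end potentials $\pm i\gamma$. For every $N$ and $\gamma<1$ the
metric is obtained in closed form, and the Hermitian counterpart is shown to be
the uniform chain plus one boundary layer at each end. The layer at the first
site couples the sites $x$ and $y$ with an amplitude of at most
$\gamma^{x+y-1}$. It converges as $N\to\infty$, uniformly up to the exceptional
point $\gamma=1$, and its limit is found exactly by a Wiener-Hopf factorization.
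The limiting amplitudes are of exact order $\gamma^{x+y-1}/(xy)$, with a
coefficient that is an elementary function of $y/x$. This function is the same
for all $\gamma<1$. It changes at the exceptional point, where the hoppings obey
a scale-invariant inverse-square law. We also prove the bipartite form of the
counterpart that Jin and Song observed numerically for odd $N$.
\end{abstract}

\maketitle

\section{Introduction}

A non-Hermitian Hamiltonian $H$ with unbroken parity-time ($\mathcal{PT}$)
symmetry has a real spectrum \cite{BB}, and it generates a unitary evolution
once the inner product is changed by a suitable metric operator
\cite{SGH,Mreview}. The $\mathcal{CPT}$ construction \cite{BBJ} selects one
metric $\eta_+$, and with it one equivalent Hermitian Hamiltonian
$\mathcal{H}=\eta_+^{1/2}H\eta_+^{-1/2}$. This operator is in general nonlocal
even when $H$ is local. How nonlocal it is can rarely be decided, because the
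square root of the metric is usually available only to low orders of
perturbation theory (see, e.g., \cite{FF,Mdelta}).

The basic lattice example is the uniform chain with potentials $\pm i\gamma$ at
its ends. Jin and Song \cite{JS} solved it by the Bethe ansatz. They showed that
in the eigenbasis of $\eta_+$ the counterpart is a bipartite model with real
long-range hoppings. Their proof covers even $N$, and they computed the hoppings
numerically for $N=7,8$. Korff \cite{Korff} studied the same operator in the
site basis. He obtained it for $N=3,4,5$ and, for general $N$, through order
$\gamma^{6}$. He found that hoppings of growing odd range appear order by order,
starting from the ends, and suggested that this growth lies behind the singular
behavior of the chain at its quantum-group invariant point. Other metrics for
this and closely related chains are known in closed form
\cite{Znojil,Ruzicka,Ghosh}. For the continuum analogue, the $\mathcal{C}$
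operator is known \cite{KSZ}, as are Hermitian partners built from other
similarity transformations \cite{KSZ,Samsonov}. When gain and loss occupy the
two central sites, the counterpart is tridiagonal \cite{BJ}. For the chain with
end potentials, to our knowledge, there is neither an exact expression for the
hoppings of a long chain nor a bound on their decay that holds uniformly in $N$.

In this paper we supply both. We write $\eta_+$ as a matrix geometric mean and
continue it to complex $\gamma$. This gives a bound on every hopping of
$\mathcal{H}$ for every $N$, which confines the nonlocal part to two boundary
layers. We then solve for the layer of the semi-infinite chain and derive its
long-distance form. The result shows that the decay length
$1/\ln(1/\gamma)$ in the bound is exact, and that the decay becomes algebraic at
the exceptional point.

Section II introduces the model and gives its metric. Section III establishes
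the boundary-layer form of $\mathcal{H}$. Section IV contains the exact solution
for the layer, and Sec.~V its asymptotics. Section VI concludes. The Appendix
collects the matrix algebra, the proof of the bipartite form for all $N$, and
the limit $\gamma\to1$.

\section{$\mathcal{PT}$-symmetric chain and its metric operator}

With the hopping integral as the unit of energy, the Hamiltonian is
\begin{equation}
H=-\sum_{l=1}^{N-1}\left(a_l^{\dag}a_{l+1}+\text{H.c.}\right)
+i\gamma a_1^{\dag}a_1-i\gamma a_N^{\dag}a_N,\qquad N\ge2,\quad\gamma>0 .
\end{equation}
We work with single-particle matrices and denote the site vectors by $e_l$. Let
$Se_l=e_{l+1}$ (with $Se_N=0$), $\mathcal{P}e_l=e_{N+1-l}$,
$Re_l=(-1)^le_l$ and $\Pi_l=e_le_l^{\top}$, and put
\begin{equation}
K=S-S^{\top},\qquad Y=S+S^{\top},\qquad V=\Pi_1-\Pi_N,\qquad\Pi=\Pi_1+\Pi_N .
\end{equation}
Then $H=H_0+i\gamma V$, where $H_0=-Y$ is the uniform chain. The symmetry is
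unbroken for $\gamma<\gamma_c$, with $\gamma_c=1$ for even $N$ and
$\gamma_c=\sqrt{(N+1)/(N-1)}$ for odd $N$. In this region the $\mathcal{CPT}$
metric is a positive-definite matrix, continuous in $\gamma$, which satisfies
\cite{JS,Korff}
\begin{equation}
H^{\dag}\eta_+=\eta_+H,\qquad\eta_+^{\top}=\eta_+^{-1}. \label{def}
\end{equation}

\subsection{Real form}

The conditions (\ref{def}) determine $\eta_+$. Indeed, if $\eta_+'$ is a second
positive solution, then $X=\eta_+^{-1}\eta_+'$ commutes with $H$. Since $e_1$ is
a cyclic vector of $H$, the matrix $X$ is a polynomial in $H=H^{\top}$, so
$X^{\top}=X$. But (\ref{def}) also gives $X^{\top}=X^{-1}$. As $X$ is similar to
a positive matrix, $X=1$.

With $U=\mathrm{diag}(i^{\,l})$ we have $U^{\dag}HU=iA$, where $A=K+\gamma V$ is
real. For $\eta=U^{\dag}\eta_+U$ the conditions become
\begin{equation}
A^{\top}\eta+\eta A=0,\qquad R\eta^{\top}R=\eta^{-1}. \label{real}
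\end{equation}
Since $\mathcal{P}A\mathcal{P}=-A$, they are also satisfied by $\eta^{\ast}$ and
$\mathcal{P}\eta\mathcal{P}$. By uniqueness, $\eta$ is real symmetric and
commutes with $\mathcal{P}$. We write
\begin{equation}
\rho=\eta^{1/2},\qquad L=\rho A\rho^{-1},\qquad\mathcal{H}=U(iL)U^{\dag}.
\end{equation}
From (\ref{real}) and $RAR=A^{\top}$, the real matrix $L$ obeys
\begin{equation}
L^{\top}=\mathcal{P}L\mathcal{P}=RLR=-L. \label{sym}
\end{equation}
In the Appendix we deduce from (\ref{sym}) the bipartite form of \cite{JS} for
every $N$ and every $\gamma<\gamma_c$. From now on $\gamma<1$ unless stated
otherwise.

\subsection{Closed form of the metric}

Consider the tridiagonal matrices
\begin{equation}
T_{\pm}=1+\gamma^2\pm\gamma Y-\gamma^2\Pi,\qquad T_-=RT_+R .
\end{equation}
They are diagonally dominant, and $T_{\pm}\ge(1-\gamma)^2$. The Appendix shows
that
\begin{equation}
AT_++T_+A^{\top}=0,\qquad A^{\top}T_-+T_-A=0,\qquad
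T_+T_-=(1-\gamma^2)^2-\gamma^2A^2. \label{alg}
\end{equation}
Thus $T_+^{-1}$ and $T_-$ are metrics, of the Toeplitz and tridiagonal types met
in \cite{Znojil,Ruzicka,Ghosh}. The $\mathcal{CPT}$ metric is their geometric
mean,
\begin{equation}
\eta=T_+^{-1}(T_+T_-)^{1/2},\qquad\text{i.e.,}\qquad
\eta_+=UT_+^{-1}U^{\dag}\sqrt{(1-\gamma^2)^2+\gamma^2H^2}. \label{eta}
\end{equation}
To see this, recall that the geometric mean is the unique positive solution of
$\eta T_+\eta=T_-$ \cite{Bhatia}. Both $R\eta R$ and $\eta^{-1}$ are then
positive solutions of $XT_-X=T_+$, so they coincide. Moreover $(T_+T_-)^{1/2}$
commutes with $A$ by (\ref{alg}), which gives the first condition in
(\ref{real}).

We also allow $N=\infty$. The operators then act on $\ell^2(\mathbb{N})$,
$\Pi_N$ is dropped, and $\eta$ is defined by (\ref{eta}). It is bounded with a
bounded inverse, and (\ref{real}) and (\ref{alg}) remain valid.

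\section{Equivalent Hermitian Hamiltonian}

In this section we show that, for every $N$ and $0<\gamma<1$,
\begin{equation}
\mathcal{H}=H_0+b+\mathcal{P}b\mathcal{P},\qquad
\sum_{x+y>n}|b_{xy}|^2\le\gamma^{2n}\quad(n=1,2,\dots). \label{main}
\end{equation}
Here $b$ is real symmetric, and $b_{xy}=0$ when $x+y$ is even. In particular
$|b_{xy}|\le\gamma^{x+y-1}$. We call $b$ the boundary layer. Let $b^{(\infty)}$
be the layer of the semi-infinite chain, extend the finite layers $b^{(N)}$ by
zero, and let $\|\cdot\|_2$ be the Hilbert-Schmidt norm. Then
\begin{equation}
\|b^{(N)}-b^{(\infty)}\|_2\le2\gamma^{N+1}. \label{size}
\end{equation}
The convergence survives at the exceptional point:
\begin{equation}
\lim_{N\to\infty}\ \sup_{0<\gamma<1}\|b^{(N)}-b^{(\infty)}\|_2=0,\qquad
\lim_{\gamma\to1}b^{(\infty)}\ \text{exists in the norm }\|\cdot\|_2 .
\label{unif}
\end{equation}
The last limit defines $b^{(\infty)}$ at $\gamma=1$. Equations (\ref{main}) and
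(\ref{size}) are proved below, and (\ref{unif}) in the Appendix.

\subsection{Boundary layers}

The relation $L\rho=\rho A$ and its transpose $\rho L=-A^{\top}\rho$ add up to
\begin{equation}
\rho(L-K)+(L-K)\rho=\gamma(\rho V-V\rho).
\end{equation}
Let $\Lambda X=\rho X\rho^{-1}$, regarded as an operator on Hilbert-Schmidt
matrices $X$. It is positive, so this equation has the unique solution
\begin{equation}
L=K+\beta-\mathcal{P}\beta\mathcal{P},\qquad
\beta=\gamma\,\frac{\Lambda-1}{\Lambda+1}\,\Pi_1 , \label{beta}
\end{equation}
where the mirror term is absent for $N=\infty$. This is a resummed form of the
commutator expansion used in \cite{FF,Korff}. Transposition and conjugation by
$R$ both fix $\Pi_1$ and replace $\Lambda$ by $\Lambda^{-1}$. Hence
$\beta^{\top}=R\beta R=-\beta$, and $\beta_{xy}$ vanishes for even $x+y$.
Setting $b=U(i\beta)U^{\dag}$, we obtain the decomposition in (\ref{main}), with
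\begin{equation}
b_{xy}=(-1)^{(y-x-1)/2}\beta_{xy}\qquad(x+y\text{ odd}). \label{sign}
\end{equation}

\subsection{Bound on the hoppings}

We first show that $\beta$ extends analytically to the complex disc $|\gamma|<1$
and satisfies there
\begin{equation}
\|\beta\|_2\le|\gamma| . \label{disc}
\end{equation}
Call a bounded operator $X$ accretive if
$\mathrm{Re}\langle f,Xf\rangle\ge c\|f\|^2$ for some $c>0$. Sums, positive
multiples and inverses of accretive operators are accretive. Direct
multiplication shows that $M_{\pm}=(1-\gamma^2)T_{\pm}^{-1}$ are the
Kac-Murdock-Szeg\H{o} matrices \cite{KMS} with entries $(\mp\gamma)^{|x-y|}$,
that is,
\begin{equation}
M_{\pm}=\frac12\left(\frac{1\mp\gamma S}{1\pm\gamma S}
+\frac{1\mp\gamma S^{\top}}{1\pm\gamma S^{\top}}\right).
\end{equation}
They are accretive throughout the disc, because
$\mathrm{Re}\langle(1+X)f,(1-X)f\rangle=\|f\|^2-\|Xf\|^2$ for any $X$. For real
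$\gamma$, Eq.~(\ref{eta}) and the integral
$\int_0^{\infty}(1+t^2\lambda)^{-1}dt=\pi/(2\sqrt{\lambda})$ give
\begin{equation}
\eta=\frac{2}{\pi}\int_0^{\infty}\left(tM_+^{-1}+t^{-1}M_-\right)^{-1}\frac{dt}{t}.
\end{equation}
The inverse under the integral has norm $O[(t+t^{-1})^{-1}]$, locally uniformly
in the disc. The formula therefore continues $\eta$ to an analytic and accretive
function of $\gamma$. The extension of the geometric mean to accretive matrices
by such an integral is due to Drury \cite{Drury}.

The principal square root of an accretive operator has its numerical range in
the sector $|\arg z|\le\pi/4$ (Theorem V.3.35 of \cite{Kato}). Thus
$\rho=p+iq$ and $\rho^{-1}=p'+iq'$, with Hermitian parts that obey
$p\pm q\ge0$ and $p'\pm q'\ge0$. It follows that
\begin{equation}
\mathrm{Re}\,\mathrm{tr}\,(X^{\dag}\Lambda X)
=\tfrac12\mathrm{tr}\left[X^{\dag}(p+q)X(p'-q')\right]
+\tfrac12\mathrm{tr}\left[X^{\dag}(p-q)X(p'+q')\right]\ge0 .
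\end{equation}
So $\Lambda+1$ is invertible, and $(\Lambda-1)(\Lambda+1)^{-1}$ is a contraction
that depends analytically on $\gamma$. This proves (\ref{disc}).

Next we expand at $\gamma=0$, where $\Lambda=1+O(\gamma)$. Up to any given
order, $\beta/\gamma$ is a fixed finite linear combination of the matrices
$\Lambda^j\Pi_1=(\rho^je_1)(\rho^{-j}e_1)^{\top}$. By (\ref{eta}), the
coefficient of $\gamma^n$ in $\rho^{\pm j}$ is a sum of words in $Y$ and
$1-\Pi$, with coefficients independent of $N$. In these words $Y$ carries one
power of $\gamma$ and $1-\Pi$ carries two. Applied to $e_1$, such a word gives a
vector supported on the sites $l\le n+1$. For $n\le N-1$ this vector is the same
as in the semi-infinite chain. Therefore
\begin{equation}
\beta_{xy}=O(\gamma^{x+y-1}),\qquad\beta^{(N)}-\beta^{(\infty)}=O(\gamma^{N+1}).
\end{equation}
By the Schwarz lemma, an analytic function on the disc with values in a Hilbert
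space, bounded by $C$ and vanishing to order $n$ at the origin, is bounded by
$C|\gamma|^n$. Applied to the part of $\beta$ with $x+y>n$, this gives the
inequality in (\ref{main}). Applied to $\beta^{(N)}-\beta^{(\infty)}$, it gives
(\ref{size}).

The same expansion yields the first coefficient of every hopping,
$\beta_{xy}=c_{xy}\gamma^{x+y-1}+\cdots$. To reach the site $n+1$ at order $n$,
every factor must be a step to the right. We may thus replace $T_{\pm}$ by
$1\pm\gamma S$, and $\eta$ by $\exp(-\tanh^{-1}\gamma S)$. Then (\ref{beta})
gives
\begin{equation}
\sum_{x,y\ge1}c_{xy}\,\zeta^{x-1}\xi^{y-1}
=\tanh\frac{\tanh^{-1}\xi-\tanh^{-1}\zeta}{4}.
\end{equation}
The first values are $c_{12}=\frac14$, $c_{23}=\frac1{64}$, $c_{14}=\frac5{64}$,
$c_{34}=-\frac1{256}$, $c_{25}=\frac5{512}$ and $c_{16}=\frac{23}{512}$. With
the signs (\ref{sign}), they agree with the leading terms of all six amplitudes
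computed in \cite{Korff}.

\section{Wiener-Hopf solution}

In this section and the next, $N=\infty$. For $s>0$ let
$G_l(s)=s[(\eta+s)^{-1}]_{1l}$, and put
\begin{equation}
\hat G_l(\tau)=\int_0^{\infty}s^{i\tau}
\left[G_l(s)-\frac{s\,\delta_{1l}}{1+s}\right]\frac{ds}{s}.
\end{equation}
We apply the spectral theorem to the elementary integrals
\[
\tanh\frac v4=4\int_0^{\infty}\frac{\sin\tau v}{\sinh2\pi\tau}\,d\tau,\qquad
\lambda^{i\tau}=1-\frac{i\sinh\pi\tau}{\pi}\int_0^{\infty}s^{i\tau}
\left(\frac1{s+\lambda}-\frac1{s+1}\right)ds .
\]
Equation (\ref{beta}) then becomes
\begin{equation}
\beta_{xy}=4\gamma\int_0^{\infty}
\frac{\mathrm{Im}\left[(\eta^{i\tau})_{1x}\,(\eta^{i\tau})_{1y}^{\ast}\right]}
{\sinh2\pi\tau}\,d\tau,\qquad
(\eta^{i\tau})_{1l}=\delta_{1l}-\frac{i\sinh\pi\tau}{\pi}\,\hat G_l(\tau).
\label{tau}
\end{equation}
The layer is therefore determined by the functions $G_l$. We show that, for
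$|z|<1$,
\begin{equation}
G(z,s)\equiv\sum_{l\ge1}G_l(s)z^l=\frac{1+\gamma z}{2\gamma}\,[1-D(z,s)],
\label{G}
\end{equation}
where, with $u=e^{i\theta}$,
\begin{equation}
D(z,s)=\exp\left\{-\int_0^{2\pi}\frac{2zu}{1-z^2u^2}
\ln\left[1+\frac{s}{m(u)}\right]\frac{d\theta}{2\pi}\right\},\qquad
m(u)=\frac{|1-\gamma u|}{|1+\gamma u|}. \label{D}
\end{equation}
Equations (\ref{sign}) and (\ref{tau})--(\ref{D}) are the exact solution for the
boundary layer. The function $D$ is the ratio of the Wiener-Hopf factor of
$1+s/m$ at $-z$ and at $z$.

\subsection{Resolvent of the metric}

The commutator $[A,\eta]=2\gamma\Pi_1\eta$ has rank one. This allows us to use
the determining-function method of Pincus \cite{Pincus} and of Helton and Howe
\cite{HH}; we derive directly what is needed. Take $z>0$ small and
$\omega=z^{-1}-z$. Then $B=\omega-A$ and $B'=\omega+A^{\top}$ are invertible,
and $B'\sum_lz^le_l=(1+\gamma z)e_1$. With $Q=\eta+s$, Eq.~(\ref{real}) gives
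$QB=B'Q-2\gamma s\Pi_1$. Hence
\begin{equation}
X(s)\equiv B'^{-1}QBQ^{-1}=1-2\gamma sB'^{-1}\Pi_1Q^{-1},\qquad
\det X(s)=1-\frac{2\gamma G(z,s)}{1+\gamma z}.
\end{equation}
It remains to show that $\det X=D$. Both equal $1$ at $s=0$. With
$Z=B^{-1}Q^{-1}$ one finds $X^{-1}\partial_sX=Q[A,Z]Q^{-1}$, an operator of
finite rank. The sum of the diagonal elements of $[A,Z]$ telescopes, so that
\begin{equation}
\partial_s\ln\det X=\mathrm{tr}\,[A,Z]
=-\lim_{n\to\infty}\left(Z_{n,n+1}+Z_{n+1,n}\right).
\end{equation}
All these operators lie in the $C^{\ast}$ algebra generated by $S$. Each element
of this algebra is a Toeplitz operator plus a compact one, and the map to its
symbol is a $\ast$-homomorphism with $S\mapsto u$ \cite{Douglas}. The symbols of
$T_{\pm}$ are $|1\pm\gamma u|^2$, so the symbol of $\eta$ is $m$. Consequently
\begin{equation}
\partial_s\ln\det X=-\int_0^{2\pi}
\frac{u+u^{-1}}{\omega-u+u^{-1}}\,\frac{1}{m(u)+s}\,\frac{d\theta}{2\pi}.
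\end{equation}
The first factor equals $zu/(1-zu)+z/(u+z)$. Since $m(u)=m(1/u)$, we may replace
$u$ by $1/u$ in its second term, and the factor becomes $2zu/(1-z^2u^2)$.
Integration over $s$ gives $\det X=D$. This proves (\ref{G}) for small $z>0$,
and hence for $|z|<1$ by analyticity.

\subsection{Representation along the branch cuts}

Put $g=\gamma+\gamma^{-1}$. The formula $m(z)^2=(g-z-z^{-1})/(g+z+z^{-1})$
continues $m$, with $\mathrm{Re}\,m>0$, to the plane cut along the real points
with $|z|\le\gamma$ or $|z|\ge1/\gamma$. It satisfies $m(1/z)=m(z)$ and
$m(-z)=1/m(z)$. If $\ln(1+s/m)=\sum_nd_nz^n$ in the annulus
$\gamma<|z|<1/\gamma$, then $d_n=d_{-n}$ and
$\ln D=-2(d_1z+d_3z^3+\cdots)$. Therefore
\begin{equation}
D(z,s)\,D(1/z,s)=\frac{1+s\,m(z)}{1+s/m(z)}. \label{fe}
\end{equation}
This continues $G(z,s)$ to the plane cut along $\pm[1/\gamma,\infty)$. The
continuation is bounded near $\pm1/\gamma$ and is $O(|z|)$ at infinity.

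On the positive cut write $z=t+i0$ and $t=e^{\delta}/\gamma$. There
$m=-i\mu$, where
\begin{equation}
\mu=\mu(\delta)=\sqrt{\frac{t+t^{-1}-g}{t+t^{-1}+g}}\in(0,1).
\end{equation}
From (\ref{G}) and (\ref{fe}), $\gamma\,\mathrm{Im}\,G(t+i0,s)=\psi_{\delta}(s/\mu)$
with
\begin{equation}
\psi_{\delta}(w)=\frac{(1+e^{\delta})(1+\mu^2)}{2D(1/t,\mu w)}\,\frac{w}{1+w^2}.
\label{psi}
\end{equation}
The jump on the negative cut follows from $G(z,s)=z+G(-z,1/s)$, which is a
consequence of $R\eta R=\eta^{-1}$. For $l\ge2$ we may deform Cauchy's integral
for $G_l$ onto the two cuts. The result is
\begin{equation}
G_l(s)=\phi_l(s)+(-1)^l\phi_l(1/s),\qquad
\phi_l(s)=\frac{\gamma^{l-1}}{\pi}\int_0^{\infty}e^{-l\delta}\,
\psi_{\delta}(s/\mu)\,d\delta . \label{phi}
\end{equation}
Below, a hat denotes the Mellin transform
$\hat f(\tau)=\int_0^{\infty}s^{i\tau}f(s)\,ds/s$, and $\|f\|$ is the norm of
$L^2(ds/s)$. For real $f$ one has $\int_0^{\infty}|\hat f|^2d\tau=\pi\|f\|^2$.
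For $x,y\ge2$ with $x+y$ odd, (\ref{tau}) and (\ref{phi}) give
\begin{align}
\beta_{xy}&=\frac{2\gamma}{\pi^2}\int_0^{\infty}\tanh(\pi\tau)\,
\mathrm{Im}\big[\hat G_x\hat G_y^{\ast}\big]\,d\tau \label{bG}\\
&=\frac{4\gamma}{\pi^2}\int_0^{\infty}\tanh(\pi\tau)\,
\mathrm{Im}\big[\hat\phi_x\hat\phi_y^{\ast}+(-1)^y\hat\phi_x\hat\phi_y\big]\,d\tau .
\label{bphi}
\end{align}

\section{Long-range hoppings and the exceptional point}

The exact solution leads to two statements about the semi-infinite chain. First,
\begin{equation}
|b_{xy}|\le\frac{9\,\gamma^{x+y-1}}{xy}\qquad
\text{for all }x,y\ge1\text{ and }0<\gamma\le1 . \label{nine}
\end{equation}
Second, this order of magnitude is attained. Fix $0<\gamma\le1$ and let
$\min(x,y)\to\infty$ with $x+y$ odd. Then
\begin{equation}
b_{xy}=(-1)^{(y-x-1)/2}\,\frac{\gamma^{x+y-1}}{xy}
\left[\Psi\left(\ln\frac yx\right)+o(1)\right], \label{asym}
\end{equation}
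where
\begin{equation}
\Psi(\ell)=\left\{
\begin{array}{ll}
\dfrac{\sinh(\ell/4)}{\sqrt2\,\pi\left[1+\sqrt2\cosh(\ell/4)\right]^2}, & 0<\gamma<1,\\[4mm]
\dfrac{\ell\cosh(\ell/2)-2\sinh(\ell/2)}{\pi^2\sinh^2(\ell/2)}, & \gamma=1 .
\end{array}\right. \label{Psi}
\end{equation}
Both profiles are positive for $\ell>0$. Together with (\ref{size}), this shows
that the base $\gamma$ of the exponential in (\ref{main}) cannot be lowered in
any bound that is uniform in $N$.

\subsection{Uniform bound and scaling limit}

For real $z$ the kernel in (\ref{D}) may be replaced by its real part
$\frac12(P_z-P_{-z})$, where $P_z=(1-z^2)/|1-zu|^2$ is the Poisson kernel. Take
$z=1/t$ and $s=\mu w$. The Cauchy-Schwarz inequality gives
$(1+s/m)^2\le(1+w^2)(1+\mu^2/m^2)$. Dropping the term with $P_{-z}$, we get
\begin{equation}
D(z,\mu w)^{-4}\le(1+w^2)\exp\int_0^{2\pi}P_z
\ln\left(1+\frac{\mu^2}{m^2}\right)\frac{d\theta}{2\pi}.
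\end{equation}
From the definitions of $m$ and $\mu$,
\begin{equation}
1+\frac{\mu^2}{m^2}=\frac{2(1+\gamma^2)}{1+gz+z^2}\,
\frac{|1-zu|^2}{|1-\gamma u|^2}.
\end{equation}
The Poisson integral amounts to setting $u=z$ in this expression. Since $g\ge2$,
the first factor is at most $4/(1+z)^2$, while the second becomes at most
$(1+z)^2$. Hence $D^{-4}\le4(1+w^2)$, and
\begin{equation}
0\le\psi_{\delta}(w)\le2\sqrt2\,e^{\delta}\,\frac{w}{(1+w^2)^{3/4}},\qquad
\|\psi_{\delta}\|\le2\sqrt2\,e^{\delta}, \label{dom}
\end{equation}
independently of $\gamma$.

Minkowski's inequality applied to (\ref{phi}) now gives
$\|G_l\|\le8\sqrt2\,\gamma^{l-1}/(\pi l)$ for $l\ge2$. For $x,y\ge2$,
Eq.~(\ref{bG}) implies $|\beta_{xy}|\le(2\gamma/\pi)\|G_x\|\|G_y\|$. For $x=1$
we use $|(\eta^{i\tau})_{11}|\le1$ in (\ref{tau}) and obtain
\[
|\beta_{1y}|\le\frac{2\gamma}{\pi}\int_0^{\infty}\frac{|\hat G_y|}{\cosh\pi\tau}\,d\tau
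\le\frac{2\gamma}{\pi}\|G_y\| .
\]
As $256/\pi^3<9$, these estimates prove (\ref{nine}) for $\gamma<1$. The case
$\gamma=1$ follows from (\ref{unif}). At fixed $\delta$ and $w$, both $\mu$ and
$\psi_{\delta}(w)$ are continuous at $\gamma=1$, because
$m\ge\frac12|\sin\theta|$ in (\ref{D}). By (\ref{dom}) and dominated
convergence, (\ref{bphi}) therefore holds at $\gamma=1$ as well.

Now fix $0<\gamma\le1$. In the next two subsections we find that, as
$\delta\to0$, $\mu(\delta)/\delta^{\nu}$ tends to a constant $a>0$ for some
$\nu>0$, and $\psi_{\delta}$ tends pointwise to a function $\psi$. By
(\ref{dom}) the latter convergence also holds in norm. Put $a_l=a\,l^{-\nu}$ and
$\delta=r/l$ in (\ref{phi}). As $l\to\infty$,
\begin{equation}
l\,\gamma^{1-l}a_l^{-i\tau}\hat\phi_l(\tau)
=\frac1\pi\int_0^{\infty}e^{-r}\left[\frac{\mu(r/l)}{a_l}\right]^{i\tau}
\hat\psi_{r/l}(\tau)\,dr\ \longrightarrow\
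\frac{\Gamma(1+i\nu\tau)\,\hat\psi(\tau)}{\pi}.
\end{equation}
The convergence is in $L^2(d\tau)$, since the norm of the integrand is at most a
constant times $e^{-r/2}$. Products of two such functions thus converge in
$L^1(d\tau)$. The second term of (\ref{bphi}) carries the phase
$(a_xa_y)^{i\tau}$ and drops out by the Riemann-Lebesgue lemma. The first
carries the phase $(y/x)^{i\nu\tau}$. Using
$|\Gamma(1+iv)|^2=\pi v/\sinh\pi v$, we arrive at (\ref{asym}) with
\begin{equation}
\Psi(\ell)=\frac{4\nu}{\pi^3}\int_0^{\infty}
\frac{\tau\tanh\pi\tau}{\sinh\pi\nu\tau}\,|\hat\psi(\tau)|^2
\sin(\nu\tau\ell)\,d\tau . \label{gen}
\end{equation}

\subsection{Unbroken $\mathcal{PT}$-symmetric region}

For $\gamma<1$ the function $\mu^2$ has a simple zero at $\delta=0$, so
$\nu=\frac12$. Since $\mu w\to0$, we have $D\to1$ in (\ref{psi}). Thus
$\psi(w)=w/(1+w^2)$ and $\hat\psi(\tau)=\pi/[2\cosh(\pi\tau/2)]$, and
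(\ref{gen}) becomes
\begin{equation}
\Psi(\ell)=-\frac1\pi I'\!\left(\frac\ell2\right),\qquad
I(v)=\int_0^{\infty}\frac{\cos v\tau\,d\tau}{\cosh(\pi\tau)\cosh(\pi\tau/2)} .
\end{equation}
The integral splits into two standard cosine transforms,
\begin{equation}
I(v)=\int_0^{\infty}\left[\frac{2\cosh(\pi\tau/2)}{\cosh\pi\tau}
-\frac1{\cosh(\pi\tau/2)}\right]\cos v\tau\,d\tau
=\frac{\sqrt2\cosh(v/2)-1}{\cosh v}=\frac1{1+\sqrt2\cosh(v/2)} .
\end{equation}
Differentiation gives the first line of (\ref{Psi}).

\subsection{Exceptional point}

At $\gamma=1$ we have $\mu=\tanh(\delta/2)$, so $\nu=1$, and
$m=|\tan(\theta/2)|$. On $0<\theta<\pi$ we take $m$ as the integration variable
in (\ref{D}). For $z=1/t$ one has $P_z\,d\theta=2\mu\,dm/(\mu^2+m^2)$, and
$P_{-z}$ is obtained by $\mu\to1/\mu$. Therefore
\begin{equation}
D(1/t,s)=\frac{\Xi(\mu s)}{\Xi(s/\mu)},\qquad
\Xi(w)=\exp\left[\frac1\pi\int_0^{\infty}\frac{\ln(1+wk)}{1+k^2}\,dk\right].
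\end{equation}
The same function occurs in the spectral theory of the Cauchy process on a
half-line \cite{KKMS}. The factor $D$ no longer tends to $1$, and (\ref{psi})
gives $\psi(w)=w\,\Xi(w)/(1+w^2)$.

Although $\psi$ is not elementary, $|\hat\psi|^2$ is. The function $\Xi$ is
analytic and zero-free off the negative axis. It satisfies $\Xi(0)=1$ and, by
the substitution $k\to1/k$, $\Xi(w)=\sqrt w\,\Xi(1/w)$. For $v>0$ we have
$\arg\Xi(-v\pm i0)=\pm\arctan v$ and
$\int_0^{\infty}\ln|1-v^2k^2|\,(1+k^2)^{-1}dk=\frac\pi2\ln(1+v^2)$. Hence
\begin{equation}
\Xi(-v\pm i0)\,\Xi(v)=1\pm iv .
\end{equation}
For $r>0$ consider $f(w)=1/[\Xi(w)\Xi(rw)]$. It is bounded near $0$, behaves as
$1/(\sqrt r\,w)$ at infinity, and has
\begin{equation}
\mathrm{Im}\,f(-v+i0)=-\frac{1+r}{r}\,\frac{\psi(v)\psi(rv)}{v}.
\end{equation}
Its integral along a keyhole contour around the negative axis vanishes, and the
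large circle contributes $2\pi i/\sqrt r$. It follows that
\begin{equation}
\int_0^{\infty}\psi(v)\psi(rv)\frac{dv}{v}=\frac{\pi\sqrt r}{1+r},\qquad
|\hat\psi(\tau)|^2=\int_0^{\infty}r^{i\tau}\frac{\pi\sqrt r}{1+r}\frac{dr}{r}
=\frac{\pi^2}{\cosh\pi\tau}.
\end{equation}
Substitution into (\ref{gen}) yields
\begin{equation}
\Psi(\ell)=\frac4\pi\int_0^{\infty}\frac{\tau\sin\tau\ell}{\cosh^2\pi\tau}\,d\tau
=-\frac2{\pi^2}\frac{d}{d\ell}\,\frac{\ell}{\sinh(\ell/2)},
\end{equation}
which is the second line of (\ref{Psi}). In terms of the sites, when $x\to\infty$
and $y/x$ tends to a finite limit greater than $1$,
\begin{equation}
|b_{xy}|\simeq\frac2{\pi^2}\,
\frac{(x+y)\ln(y/x)-2(y-x)}{\sqrt{xy}\,(y-x)^2}\qquad(\gamma=1,\ x+y\text{ odd}).
\label{crit}
\end{equation}
The right-hand side is homogeneous of degree $-2$.

\section{Conclusion and discussion}

We have found the $\mathcal{CPT}$ metric of the chain with imaginary end
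potentials in closed form, and shown that its Hermitian counterpart is the
uniform chain with two boundary layers. The layer of the semi-infinite chain is
given exactly by (\ref{tau})--(\ref{D}). For a finite chain we have no such
scalar formula, but (\ref{size}) shows that the same expression is accurate to
$2\gamma^{N+1}$. For odd $N$ the window $1<\gamma<\gamma_c$, of width $O(1/N)$,
is covered only by the bipartite form proved in the Appendix.

These results make precise the growth of the hopping range seen in
\cite{Korff}. The decay length is $1/\ln(1/\gamma)$, which diverges as
$(1-\gamma)^{-1}$. No long-range hopping of finite strength develops in the
bulk, however. By (\ref{unif}), the tail sum in (\ref{main}) tends to zero as
$n\to\infty$ uniformly in both $N$ and $\gamma<1$. For odd $N$ the point
$\gamma=1$ lies in the unbroken region and is included by continuity. There the
model is the quantum-group invariant XX chain, whose Hermitian counterpart
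therefore has a thermodynamic limit, with the tail (\ref{crit}).

Since the particles do not interact, tensor powers of $\eta_+^{1/2}$ map $H$ to
$\sum_{x,y}\mathcal{H}_{xy}a_x^{\dag}a_y$ in every bosonic or fermionic sector.
The amplitudes obtained here thus describe the multiparticle counterpart as
well.

\section{Appendix: Properties of the matrices $T_{\pm}$, $\mathcal{H}$ and $b$}

\subsection{Identities for $T_{\pm}$}

From $SS^{\top}=1-\Pi_1$, $S^{\top}S=1-\Pi_N$ and $\Pi_1S=S\Pi_N=0$ one obtains
\begin{equation}
[K,Y]=-2V,\qquad[K,\Pi]=\{Y,V\},\qquad\{K,V\}=[Y,\Pi],\qquad Y^2-K^2=4-2\Pi .
\end{equation}
Also $V^2=\Pi^2=\Pi$ and $\Pi V=V\Pi=V$. Hence
\begin{equation}
AT_++T_+A^{\top}=[K,T_+]+\gamma\{V,T_+\}
=\left(-2\gamma V-\gamma^2\{Y,V\}\right)+\left(2\gamma V+\gamma^2\{Y,V\}\right)=0 .
\end{equation}
Conjugation by $R$ gives the second identity in (\ref{alg}). Finally,
\begin{align}
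T_+T_-&=(1+\gamma^2)^2-(2\gamma^2+\gamma^4)\Pi-\gamma^2Y^2-\gamma^3[Y,\Pi]\notag\\
&=(1-\gamma^2)^2-\gamma^2\left(K^2+\gamma\{K,V\}+\gamma^2V^2\right),
\end{align}
which is the third. These identities hold for every $\gamma$.

\subsection{Bipartite form in the eigenbasis of the metric}

Let $N$ be finite and $\gamma<\gamma_c$. The sectors $\mathcal{P}=\pm1$ have
dimensions $N_+=\lceil N/2\rceil$ and $N_-=\lfloor N/2\rfloor$. In each we
choose real orthonormal eigenvectors $v_j^{\pm}$ of $\eta$. The vectors $Uv_j^+$
and $-iUv_k^-$ then form an eigenbasis of $\eta_+$. By (\ref{sym}), in this
basis
\begin{equation}
\mathcal{H}=\left[\begin{array}{cc}0&C\\C^{\top}&0\end{array}\right],\qquad
C_{jk}=(v_j^+)^{\top}Lv_k^-\in\mathbb{R}.
\end{equation}
We show that the basis can be arranged so that
\begin{equation}
C_{jk}=\left\{\begin{array}{ll}
C_{N_++1-k,\,N_-+1-j},&N\text{ even},\\
C_{N_++1-j,\,N_-+1-k},&N\text{ odd},
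\end{array}\right. \label{refl}
\end{equation}
as stated in \cite{JS}. Recall that $R$ exchanges the eigenspaces of $\eta$ with
eigenvalues $\lambda$ and $1/\lambda$.

For even $N$, $R$ anticommutes with $\mathcal{P}$, so we may take
$v_k^-=Rv^+_{N_++1-k}$. The matrix $LR$ is symmetric by (\ref{sym}), and
(\ref{refl}) follows.

For odd $N$, $R$ preserves each sector. Its traces there are
$\frac12(\mathrm{tr}R\pm\mathrm{tr}R\mathcal{P})$, with $\mathrm{tr}R=-1$ and
$|\mathrm{tr}R\mathcal{P}|=1$. The trace is thus $0$ in the sector of even
dimension and $-1$ in the sector of odd dimension, and it comes entirely from
the eigenspace $\lambda=1$. In that eigenspace we pair eigenvectors of $R$ with
opposite signs and pass to their normalized sums and differences, which $R$
exchanges. One vector with $R=-1$ is left over in the sector of odd dimension.
We can therefore order the vectors and choose their signs so that, in a sector
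of dimension $d$, $Rv_j=(-1)^dv_{d+1-j}$. Then $RLR=-L$ gives (\ref{refl}).

\subsection{The limit $\gamma\to1$}

Let $N_j\to\infty$, with $N_j=\infty$ allowed, and let $\gamma_j\to1$ from
below. We show that the layers $\beta_j$ converge in the norm $\|\cdot\|_2$ to a
limit that does not depend on the sequence. Together with (\ref{size}), this
proves (\ref{unif}). All matrices are extended by zero to $\ell^2(\mathbb{N})$.

Write $T_-=F_jF_j^{\top}$, where
$F_j=(1-\gamma_jS)\,\mathrm{diag}(1,\dots,1,\sqrt{1-\gamma_j^2})$ and the
diagonal factor is omitted for $N_j=\infty$. Let $\Omega_j=F_j^{\top}T_+F_j$.
The operator $F_j\Omega_j^{-1/2}F_j^{\top}$ is positive and solves
$XT_+X=T_-$, so it equals $\eta_j$. Its quadratic form is
$q_j(f)=\|\Omega_j^{-1/4}F_j^{\top}f\|^2$, and we set $q_j(f)=\infty$ if $f$ is
not supported on the chain.

The operators $F_j$, $F_j^{\top}$, $T_{\pm}$ and $\Omega_j$ are uniformly
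bounded and converge strongly. In the rest of this subsection, symbols without
the index $j$ refer to $N=\infty$ and $\gamma=1$. There $F=1-S$ and
$T_+=(1+S)(1+S^{\top})$, and multiplication gives
\begin{equation}
\Omega=K^{\top}K,\qquad F^{\top}A=KF^{\top},\qquad T_+T_-=-A^2 . \label{lim}
\end{equation}
The operators $K$, $A^{\top}$ and $F^{\top}$ are injective, since a null vector
would be a periodic sequence. Define the closed form
$q(f)=\|\Omega^{-1/4}F^{\top}f\|^2$, equal to $\infty$ when $F^{\top}f$ is
outside the domain of $\Omega^{-1/4}$. It has two properties.

(i) \emph{If $f_j\to f$ weakly, then $\liminf q_j(f_j)\ge q(f)$.} For
$\kappa>0$ we have
$q_j(f_j)\ge\|(\Omega_j+\kappa)^{-1/4}F_j^{\top}f_j\|^2$. The vector on the
right converges weakly to $(\Omega+\kappa)^{-1/4}F^{\top}f$. We use the weak
lower semicontinuity of the norm and then let $\kappa\to0$.

(ii) \emph{If $q(f)<\infty$, there are $f_j\to f$ in norm with
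$q_j(f_j)\to q(f)$.} For $f=T_+T_-\varphi$ take $f_j=(T_+T_-)_j\,\varphi$. Then
$q_j(f_j)=\|\Omega_j^{3/4}F_j^{\top}\varphi\|^2\to q(f)$. By a diagonal
argument, it remains to approximate a general $f$ by such vectors, both in norm
and in the form $q$. Since $\mathrm{Re}\langle f,Af\rangle\ge0$ and $A$ has
dense range, $A(A+\kappa)^{-1}\to1$ strongly as $\kappa\to0^+$. So
$f_{\kappa}=A^2(A+\kappa)^{-2}f$ tends to $f$, and it lies in the range of
$T_+T_-$. By (\ref{lim}), $F^{\top}f_{\kappa}=K^2(K+\kappa)^{-2}F^{\top}f$. The
spectral theorem for the anti-Hermitian operator $K$ then gives
$q(f_{\kappa}-f)\to0$.

The form $q$ is finite on the dense range of $A^2$ and vanishes only at $f=0$.
It therefore defines a positive self-adjoint operator $\eta$ with trivial
kernel. By Mosco's theorem (Theorem 2.4.1 of \cite{Mosco}), properties (i) and
(ii) for closed nonnegative forms are equivalent to strong convergence of the
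resolvents. Thus $\chi(\eta_j)e_1\to\chi(\eta)e_1$ for every continuous $\chi$
with compact support in $(0,\infty)$. The spectral measures $\sigma_j$ of
$\eta_j$ at $e_1$ converge to a probability measure on $(0,\infty)$, so they
are tight there.

If $E_j$ is the spectral resolution of $\eta_j$, Eq.~(\ref{beta}) reads
\begin{equation}
\beta_j=\gamma_j\iint\frac{\sqrt{\lambda}-\sqrt{\lambda'}}{\sqrt{\lambda}+\sqrt{\lambda'}}\,
dE_j(\lambda)\,\Pi_1\,dE_j(\lambda').
\end{equation}
The Hilbert-Schmidt norm of such a double integral equals the norm of its kernel
in $L^2(\sigma_j\times\sigma_j)$. The kernel here is bounded and continuous. By
tightness and the Stone-Weierstrass theorem, it can be approximated in these
norms, uniformly in $j$ and for the limit measure, by finite sums of products
$\chi(\lambda)\chi'(\lambda')$ of functions of the above kind. For each product
the double integral converges in $\|\cdot\|_2$. Hence $\beta_j$ converges to the
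same double integral formed with $\eta$, which completes the proof.

\end{document}
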